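\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}

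\title{The tangent field of SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the SLE$_\kappa$ trace, $\kappa\le4$, is the integral of its renormalised unit tangent. If $w_\eps$ is the winding at scale $\eps$ and $\mu$ is natural length, then $\gamma(t)-\gamma(s)=c_\kappa\lim\eps^{-\kappa/8}\int_s^te^{iw_\eps}\,d\mu$ with an explicit constant $c_\kappa$. This is a renormalised form of the flow line equation of imaginary geometry.

Multiplying the winding by $\sigma\in\bC$, we obtain a holomorphic family of curves $\gamma_\sigma$, defined on a domain with the shape of the subcritical phase of complex multiplicative chaos. The natural parametrisation is the member $\sigma=0$ and the trace is the member $\sigma=1$. For real $\sigma$, the optimal $p$-variation exponent of $\gamma_\sigma$ is $d/(d-\kappa\sigma^2/8)$, where $d=1+\kappa/8$. For $4<\kappa<8$ we treat a smaller range of $\sigma$, which suffices to construct a random field on the curve whose mean is the continuum form of Smirnov's parafermionic observable.

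The proofs rest on a deterministic bound for the quadratic variation of integrated forward Loewner flows, which takes the place of two-point estimates.
\end{abstract}

\section{Introduction}

Schramm--Loewner evolution (SLE) describes the interfaces of planar lattice models at criticality. For $\kappa<8$, the SLE$_\kappa$ trace $\gamma$ is a curve of dimension $d=1+\kappa/8$ \cite{RS,Bef}, and the size of its increments is by now well understood. The optimal H\"older and $p$-variation exponents were found in \cite{VL,Wer,FT}. Yuan \cite{Yua} refined them by logarithmic factors using the forward Loewner flow, and Holden and Yuan \cite{HY} found the correct variation gauge. The curve has a canonical length $\mu$, the natural parametrisation \cite{LS,LZ}. It is a Minkowski content \cite{LR} and also a Hausdorff measure \cite{OAI,Zha1}.

This paper is about the \emph{direction} of the increments. A rectifiable curve is recovered from its arc length $\mu$ and its tangent angle $w$ through $d\gamma=e^{iw}\,d\mu$. SLE has no tangents, but it is often treated as if it had. In imaginary geometry \cite{MS} it is thought of as a solution of $\gamma'=e^{ih(\gamma)/\chi}$, where $h$ is a Gaussian free field. The equation serves there as a guide to the right coupling, and is not itself given a meaning. In Smirnov's parafermionic observables \cite{Smi}, each point of a lattice interface carries a weight $e^{-i\sigma w}$. Continuum versions of the \emph{expected} weight were studied in \cite{RC,Wer2}, and exponential moments of the winding in \cite{Aru}.

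We show that $e^{i\sigma w}\,d\mu$ exists as a random object on SLE, and that the identity $d\gamma=e^{iw}\,d\mu$ survives renormalisation.

Let $g_t\colon H_t\to\bH$ be the Loewner maps of chordal SLE$_\kappa$, driven by $\xi=\sqrt\kappa B$. For $z\in H_t$ put
\[
\theta_t(z)=\arg(g_t(z)-\xi_t),\qquad
\Upsilon_t(z)=\frac{\Im g_t(z)}{\abs{g_t'(z)}},\qquad
w_t(z)=\theta_t(z)-\arg g_t'(z),
\]
where $\arg g_t'$ is continuous in $t$ and vanishes at $t=0$. Then $\Upsilon_t(z)$ is half the conformal radius of $H_t$ at $z$. The angle $w_t(z)$ is the direction at $z$ of the conformal image of a ray which runs from the tip $\gamma(t)$ through $z$ to $\infty$. Let $\tau_\eps(z)$ be the first time at which $\Upsilon_t(z)\le\eps$. The \emph{winding at scale $\eps$} is
\[ w_\eps(z)=w_{\tau_\eps(z)}(z). \]
For $z$ on the curve, it is the direction in which the curve is heading when it comes within distance about $\eps$ of $z$. Set
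\[ \beta=\frac8\kappa-1,\qquad \sigma_*=\sqrt{\frac{4d}\kappa}=\sqrt{\frac{8+\kappa}{2\kappa}}. \]
We write $\mu_t$ for the natural length of $\gamma[0,t]$, normalised so that the expected length per unit area at $z$ is $(\Im z)^{d-2}(\sin\arg z)^\beta$. Let $\cD\subset\bC$ be the interior of the convex hull of the disc $\{\abs\sigma\le\sigma_*\}$ and the two points $\pm i\sqrt2\,\sigma_*$. For $\kappa\le4$ we have $\sigma_*^2\ge3/2$, so $1\in\cD$. Limits in $\eps$ are always taken along $\eps=2^{-j}$.

\begin{theorem}\label{thm:family}
Let $\kappa\in(0,4]$. Almost surely, the limit
\[
\gamma_\sigma(t)-\gamma_\sigma(s)=\lim_{\eps\to0}\ \eps^{-\kappa\sigma^2/8}\int_s^te^{i\sigma w_\eps(\gamma(u))}\,d\mu_u
\]
exists locally uniformly in $\sigma\in\cD$ and $s,t\in(0,\infty)$. With the normalisation $\gamma_\sigma(1)=0$, the function $\gamma_\sigma(t)$ is jointly continuous, and holomorphic in $\sigma$.
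\end{theorem}

Clearly $\gamma_0$ is the natural length, up to an additive constant. Our main result is that the same family contains the trace.

\begin{theorem}\label{thm:tangent}
Let $\kappa\in(0,4]$. Almost surely, for all $0<s<t$,
\[
\gamma(t)-\gamma(s)=c_\kappa\lim_{\eps\to0}\ \eps^{-\kappa/8}\int_s^te^{iw_\eps(\gamma(u))}\,d\mu_u,
\qquad c_\kappa=\frac{\Gamma(4/\kappa)}{\sqrt\pi\,\Gamma(4/\kappa-1/2)}.
\]
\end{theorem}

\begin{remark}
Let $\kappa<4$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$. In the coupling of \cite{MS}, the conditional mean of the field at $z$ given $\gamma[0,t]$ is
\[ \mathfrak h_t(z)=\chi\,(w_t(z)-\pi/2)+(\chi+2/\sqrt\kappa)(\pi/2-\theta_t(z)). \]
Condition the curve to pass through $z$, that is, weight it by the martingale $G$ of Section~\ref{se:bm}. By \eqref{eq:sde}, $w_\eps(z)$ becomes a Brownian motion in the time $\frac\kappa4\log\frac1\eps$, and $\theta$ becomes an ergodic diffusion symmetric about $\pi/2$. So $h_\eps(z):=\chi(w_\eps(z)-\pi/2)$ is the limit as $\delta\to0$ of the conditional mean of $\mathfrak h_{\tau_\delta}(z)$ given $\gamma[0,\tau_\eps]$. With this regularisation of the field on the curve, Theorem~\ref{thm:tangent} says that in natural time
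\[ \gamma'=c_\kappa\lim_{\eps\to0}\eps^{-\kappa/8}e^{i(h_\eps(\gamma)/\chi+\pi/2)} \]
in the sense of distributions. This is the flow line equation. We make no claim about its uniqueness, or about other regularisations.
\end{remark}

For real $\sigma$, the curve $\gamma_\sigma$ arises from $\gamma$ by keeping all lengths and multiplying all angles by $\sigma$. We identify its regularity.

\begin{theorem}\label{thm:var}
Let $\kappa\in(0,4]$, $\sigma\in(-\sigma_*,\sigma_*)$ and $q=\kappa\sigma^2/8$. Almost surely the following hold.
\begin{enumerate}
\item[(i)] For every $\eta>0$ and compact interval $J\subset(0,\infty)$ there is $C<\infty$ such that
\[ \abs{\gamma_\sigma(t)-\gamma_\sigma(s)}\le C\,(\diam\gamma[s,t])^{d-q-\eta}\qquad\text{for }[s,t]\subseteq J. \]
In particular, $\gamma_\sigma$ has finite $p$-variation on $J$ for $p>d/(d-q)$.
\item[(ii)] If $1\le p<d/(d-q)$ and $T>0$, then $\gamma_\sigma$ has infinite $p$-variation on some compact subinterval of $(0,T)$.
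\end{enumerate}
\end{theorem}

The exponent $d/(d-q)$ equals $1$ at $\sigma=0$ and $d$ at $\sigma=1$, and it reaches the Brownian value $2$ at $\sigma_*$. A transition does occur there. For $\varphi\in C_c(\bH)$ and $t\le\infty$ let
\begin{equation}\label{eq:X}
X^\eps_t(\varphi)=\eps^{-\kappa\sigma^2/8}\int_0^t\varphi(\gamma(u))\,e^{i\sigma w_\eps(\gamma(u))}\,d\mu_u .
\end{equation}

\begin{theorem}\label{thm:L2}
Let $\kappa\in(0,4]$ and $\sigma\in\bC$. If $\abs\sigma<\sigma_*$, then $X^\eps_\infty(\varphi)$ converges in $L^2$ for every $\varphi\in C_c(\bH)$. If $\abs\sigma>\sigma_*$, then it is unbounded in $L^2$ for some $\varphi\in C_c(\bH)$.
\end{theorem}

\begin{remark}
The domain $\cD$ is the subcritical phase of complex Gaussian multiplicative chaos \cite{LRV} for a field of variance $\frac\kappa4\log\frac1\eps$ in dimension $d$. That theory does not apply here, since $w_\eps$ and $\mu$ are both functions of the curve. By analogy with \cite{Lac}, we expect that for real $\sigma>\sigma_*$ the rescaled curves converge in law to a planar Brownian motion run in natural time. We do not prove this.
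\end{remark}

For non-simple SLE our result is partial. We do not obtain Theorem~\ref{thm:tangent} there, although we expect it for all $\kappa<8$. We state what we can prove in terms of a twisted Minkowski content. For $\kappa\le4$, this has the same limit as \eqref{eq:X}; see Section~\ref{se:conv}.

\begin{theorem}\label{thm:nonsimple}
Let $\kappa\in(4,8)$, and let $\sigma$ be real with $\sigma^2<\beta\sigma_*^2$. For $\varphi\in C_c(\bH)$,
\[
\eps^{d-2-\kappa\sigma^2/8}\int_{\{\tau_\eps<\infty\}}\varphi(z)\,(\sin\theta_{\tau_\eps}(z))^\beta\,e^{i\sigma w_\eps(z)}\,dz
\]
converges almost surely and in $L^1$. The limit vanishes if $\gamma$ misses the support of $\varphi$, and its mean is $\int\varphi(z)(\Im z)^{d-2-\kappa\sigma^2/8}(\sin\arg z)^\beta e^{i\sigma\arg z}\,dz$.
\end{theorem}

The value $\sigma=-\beta$ is allowed for every $\kappa\in(4,8)$. The mean density is then $z^{-\beta}=(\Phi'(z))^\beta$ with $\Phi=\log$. This is the holomorphic function which \cite{Smi} associates with the random cluster interface.

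Let us explain the difficulty and the main idea. The integral in Theorem~\ref{thm:tangent} is of order $\eps^{\kappa/8}$, while its integrand has modulus one. The two-point estimates behind the constructions of $\mu$ in \cite{LZ,LR} control absolute values up to errors with a small exponent, and that is not enough to see such a cancellation.

As in \cite{Yua}, we start the forward flow from every point and sort the points by conformal radius. Passing from scale $\delta$ to scale $\delta/2$ changes our integral by a martingale. When $\kappa\le4$, the contribution of a point to its diffusion coefficient is dominated by the Poisson kernel at the tip. By Hadamard's formula, the quadratic variation is then controlled by the Dirichlet Green's function, integrated over a boundary layer of width $\delta$. That integral is an expected Brownian occupation time, which is $O(\delta^2)$ in every simply connected domain. The resulting bound, Lemma~\ref{le:bracket}, holds for every driving function and leaves only a one-point estimate to be proved.

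Hadamard's formula plays a similar role in the SLE/GFF couplings \cite{Dub,MS}, as does its discrete analogue in the exploration martingales of \cite{DW}. For $\sigma=0$, integrals of stopped Green's function martingales were used in \cite{OAI,Zha2} to obtain tail bounds.

Section~\ref{se:prelim} collects preliminaries and the deterministic estimate. In Section~\ref{se:warmup} we illustrate the method by proving Theorem~\ref{thm:nonsimple}. Theorems~\ref{thm:family} and~\ref{thm:tangent} are proved in the rest of Section~\ref{se:constr}, and Theorems~\ref{thm:var} and~\ref{thm:L2} in Section~\ref{se:reg}.

\subsection*{Notation}

Area measure is $dz$, and $\abs A$ is the area of $A$. Complex line integrals are written $\int_\Gamma\varphi\,d\zeta$. The letter $K$ stands for a compact subset of $\bH$ containing the supports of the test functions. The scales $\eps,\delta,r$ are dyadic and small in terms of $K$. The exponent $\eta>0$ is arbitrarily small and may change from line to line. Constants in $\lesssim$ and $\asymp$ may depend on $\kappa$, $K$, $\eta$, the order of a moment and, locally uniformly, on $\sigma$. We write $\norm\cdot_a$ for the norm of $L^a(\bP)$ and $(\cF_t)$ for the filtration of $B$.

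\section{Preliminaries}\label{se:prelim}

\subsection{Variation and Young integrals}\label{se:young}

If $x$ and $y$ are continuous paths on an interval $I$ with finite $p'$- and $p$-variation, and $1/p+1/p'>1$, then the Riemann sums for $\int_Ix\,dy$ converge, and \cite[Chapter~6]{FV}
\begin{equation}\label{eq:young}
\Big|\int_Ix\,dy\Big|\lesssim\big(\sup_I\abs x+\norm x_{p'\text{-var};I}\big)\norm y_{p\text{-var};I}.
\end{equation}
Let $\Gamma$ be a positively oriented Jordan curve of finite $p$-variation, $p<2$, which bounds a domain $\Omega$. Then Green's formula holds for smooth $\varphi$ \cite{BNQ}:
\begin{equation}\label{eq:green}
\int_\Gamma\varphi\,d\zeta=2i\int_\Omega\dbar\varphi\,dz.
\end{equation}
For $\kappa\le4$, the SLE$_\kappa$ trace is simple, stays in $\bH$ after time $0$, and tends to $\infty$ \cite{RS}. It has finite $p$-variation on $[0,T]$ for all $p>d$ \cite{FT}. Hence, for $p>d$, the sums $\sum_j(\diam\gamma[t_j,t_{j+1}])^p$ over partitions of $[0,T]$ are bounded, and they tend to zero with the mesh.

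\subsection{Loewner chains: General driving function}

Let $\xi$ be continuous, let $\partial_tg_t(z)=2/(g_t(z)-\xi_t)$, and let $T_z$ be the lifetime of $z$. We write
\[
Z_t=g_t(z)-\xi_t,\qquad Y_t=\Im Z_t,\qquad S_t=\sin\theta_t,\qquad P_t=\Im(-1/Z_t)=S_t/\abs{Z_t},
\]
and usually omit $z$. The Loewner equation gives
\begin{equation}\label{eq:ode}
\partial_t\log\Upsilon_t=-4P_t^2,\qquad
\partial_t\log Y_t=-2S_t^{-2}P_t^2,\qquad
\partial_t\arg g_t'=4P_t^2\cot\theta_t .
\end{equation}
We set $\tau_\delta(z)=\infty$ if $\Upsilon_t(z)>\delta$ for all $t<T_z$. By Koebe's theorems,
\begin{equation}\label{eq:koebe}
\tfrac12\Upsilon_t(z)\le\dist(z,\partial H_t)\le2\Upsilon_t(z),\qquad
\abs{\nabla\log\Upsilon_t}+\abs{\nabla w_t}+\abs{\nabla\log S_t}\lesssim\Upsilon_t^{-1}.
\end{equation}
The Dirichlet Green's function of $H_t$ is
\[ \cG_t(z,z')=\log\big|(Z_t(z)-\overline{Z_t(z')})/(Z_t(z)-Z_t(z'))\big|. \]
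Differentiating it gives Hadamard's formula
\begin{equation}\label{eq:hadamard}
\partial_t\cG_t(z,z')=-4P_t(z)P_t(z').
\end{equation}

\begin{lemma}\label{le:layer}
For all $t\ge0$, $z\in H_t$ and $\delta>0$ we have
\[ \int_{H_t}1_{\{\Upsilon_t(z')\le\delta\}}\,\cG_t(z,z')\,dz'\lesssim\delta^2 . \]
\end{lemma}

\begin{proof}
Up to a constant, the integral is at most the expected time that a Brownian motion from $z$ spends within distance $2\delta$ of $\partial H_t$ before it leaves $H_t$. The boundary is connected and unbounded. So from any point of this layer, the Brownian motion leaves $H_t$ within time $\delta^2$ with probability at least a universal $c>0$. By the strong Markov property, the expected time is at most $\delta^2/c$.
\end{proof}

The next lemma is the key estimate of the paper.

\begin{lemma}\label{le:bracket}
There is a universal constant $C$ such that for every continuous $\xi$, every Borel set $A\subseteq\bH$ and every $\delta>0$,
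\[
\int_0^\infty\Big(\int_A1_{\{\tau_\delta(z)\le t<T_z\}}P_t(z)\,dz\Big)^2dt\le C\delta^2\,\abs{A\cap\{\tau_\delta<\infty\}}.
\]
\end{lemma}

\begin{proof}
Expand the square as an integral over pairs $(z,z')$. At the cost of a factor $2$ we may assume $\tau_\delta(z')\le\tau:=\tau_\delta(z)<\infty$. The pair contributes only if $z'\in H_\tau$, and then $\Upsilon_\tau(z')\le\delta$. By \eqref{eq:hadamard} and $\cG\ge0$,
\[ \int_\tau^{T_z\wedge T_{z'}}P_t(z)P_t(z')\,dt\le\tfrac14\cG_\tau(z,z'). \]
The time $\tau$ does not depend on $z'$. So we may integrate over $z'$ using Lemma~\ref{le:layer}, and then over $z$.
\end{proof}

\subsection{Loewner chains: Brownian driving function}\label{se:bm}

Let $\xi=\sqrt\kappa B$ with $0<\kappa<8$. By It\^o's formula,
\begin{equation}\label{eq:sde}
d\theta=(\kappa-4)P^2\cot\theta\,dt+\sqrt\kappa P\,dB,\qquad
dw=-\kappa\beta P^2\cot\theta\,dt+\sqrt\kappa P\,dB.
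\end{equation}
For $b\in\bR$, it follows that the drift of $S^b$ is
\begin{equation}\label{eq:Sb}
\tfrac\kappa2\,b\,\big((b-\beta)\cot^2\theta-1\big)\,S^bP^2 .
\end{equation}
For $\sigma\in\bC$ define
\[
G_t=\Upsilon_t^{d-2}S_t^\beta,\qquad
V_t=\Upsilon_t^{-\kappa\sigma^2/8}e^{i\sigma w_t},\qquad
M^\sigma_t=G_tV_t,\qquad
N^\eps_t=G_tV_{t\wedge\tau_\eps}.
\]
From \eqref{eq:ode}--\eqref{eq:Sb} we get $dG=\sqrt\kappa\,\beta GP\cot\theta\,dB$ and $dV=i\sigma V\,dw$. The covariation of $G$ and $V$ cancels the drift of $w$, so
\begin{equation}\label{eq:mart}
dM^\sigma=\sqrt\kappa(\beta\cot\theta+i\sigma)M^\sigma P\,dB,\qquad
dN^\eps=\sqrt\kappa(\beta\cot\theta+i\sigma1_{\{t<\tau_\eps\}})N^\eps P\,dB.
\end{equation}
In particular,
\begin{equation}\label{eq:coeff}
\abs{dN^\eps/dB}\lesssim\abs{V_{t\wedge\tau_\eps}}\,\Upsilon^{d-2}S^{\beta-1}P,
\end{equation}
and likewise for $M^\sigma$. The factor $S^{\beta-1}$ is bounded exactly when $\kappa\le4$. For fixed $z$, almost surely $S_t\to0$ as $t\to T_z$ \cite[Lemma~3]{Sch}.

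We need a one-point estimate which does not degenerate when $S$ is small. Put $x(\lambda)=2-d-\kappa\lambda^2/8$.

\begin{lemma}\label{le:onepoint}
Let $\lambda\in\bR$, $z\in K$ and $u>0$, and let $T$ be a stopping time. Then, locally uniformly in $\lambda$,
\begin{align}
\bP\big(e^{\lambda w_t}\ge u\text{ and }\eps/2\le\Upsilon_t\le4\eps\text{ for some }t\big)&\lesssim u^{-1}\eps^{x(\lambda)-\eta},\label{eq:tail}\\
\bE\big[e^{\lambda w_\eps};\,\tau_\eps<\infty\big]&\lesssim\eps^{x(\lambda)-\eta},\label{eq:mom}\\
\bP(\tau_\delta<\infty\mid\cF_T)&\lesssim(\delta/\Upsilon_T)^{2-d-\eta}\quad\text{on }\{T<T_z\}.\label{eq:cond}
\end{align}
\end{lemma}

\begin{proof}
The process $U^{(1)}=\Upsilon^\eta M^{-i\lambda}=\Upsilon^{\eta-x(\lambda)}e^{\lambda w}S^\beta$ has drift $-4\eta P^2U^{(1)}$. Let $b=\frac12\min(1,\beta)$ and
\[ U^{(2)}=\Upsilon^{\eta-x(\lambda)}e^{-\lambda\arg g'}\exp(S^b). \]
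By \eqref{eq:ode} and \eqref{eq:Sb}, the drift of $U^{(2)}$ divided by $P^2U^{(2)}$ is at most
\[ C+4\abs{\lambda\cot\theta}-\tfrac\kappa2\,b\,S^b\cot^2\theta\,(\beta-b-bS^b). \]
This is bounded above, and it is negative when $S$ is below some $S_1>0$. On $\{S\ge S_1\}$ we have $U^{(2)}\lesssim U^{(1)}$. Hence $U=U^{(1)}+cU^{(2)}$ is a positive local supermartingale for small $c>0$. Moreover $U\asymp\Upsilon^{\eta-x(\lambda)}e^{\lambda w}$. The three claims follow from the maximal inequality and optional stopping, the last one with $\lambda=0$.
\end{proof}

By \eqref{eq:tail}, for fixed $\eps$ and $\delta$ the suprema of $\abs{M^\sigma}$ on $[0,\tau_\eps]$ and of $\abs{N^\eps}$ on $[0,\tau_\delta]$ have moments of all orders, uniformly in $z\in K$. So the stopped processes are true martingales, and they tend to $0$ on the event that they are never stopped. This also justifies our uses of the stochastic Fubini theorem.

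The last lemma says that at any one time, few points near the curve see both of its sides.

\begin{lemma}\label{le:visible}
Let $\Lambda_\delta=\delta^{-2}\sup_t\int_{K\cap H_t}1_{\{\delta/2\le\Upsilon_t\le\delta\}}S_t\,dz$. Then $\norm{\Lambda_\delta}_m\lesssim\log(1/\delta)$ for every $m<\infty$.
\end{lemma}

\begin{proof}
Points with $S_t\le\delta^2$ contribute at most $\abs K$ to $\Lambda_\delta$.

Let $b=\kappa\beta^2/16$. By \eqref{eq:ode} and \eqref{eq:Sb}, the process $Y^{-b}S^{\beta/2}\Upsilon^{b/2}$ has nonpositive drift. Let $D$ be the set of $z\in K$ such that $\Upsilon_t\ge\delta/2$, $S_t\ge\delta^2$ and $Y_t\le\delta^L$ hold together at some time. The maximal inequality gives $\bP(z\in D)\lesssim\delta^{bL-\beta-b/2}$. For $L$ large in terms of $m$, the area of $D$ is therefore $O(\delta^2)$ in $L^m$.

The remaining points satisfy $\delta^L\le\abs{Z_t}=Y_t/S_t\lesssim\delta^{-2}$. If $v\le\abs{Z_t(z)}\le2v$, then
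\[
\cG_t\big(g_t^{-1}(\xi_t+iv),z\big)=\tfrac12\log\Big(1+\frac{4vY_t}{\abs{Z_t-iv}^2}\Big)\gtrsim S_t(z).
\]
There are $O(\log(1/\delta))$ dyadic values of $v$, and Lemma~\ref{le:layer} applies to each of them.
\end{proof}

We use two known results. By \cite[Theorem~1.1]{LR}, $\mu$ is continuous and increasing, and for $\varphi\in C_c(\bH)$,
\begin{equation}\label{eq:natural}
\int_0^t\varphi(\gamma)\,d\mu+\int_{H_t}\varphi\,G_t\,dz\quad\text{is a martingale.}
\end{equation}
In Section~\ref{se:reg} we also need the following case of \cite[Theorem~1.1]{RZ}. For distinct $z_1,\dots,z_m\in K$, with $l_j$ the distance from $z_j$ to $\{0,z_1,\dots,z_{j-1}\}$,
\begin{equation}\label{eq:RZ}
\bP\big(\dist(z_j,\gamma)\le\delta\text{ for all }j\big)\lesssim\prod_{j=1}^m\min(1,\delta/l_j)^{2-d}.
\end{equation}

\section{Construction of the curves}\label{se:constr}

For $\varphi\in C_c(\bH)$ with $\abs\varphi\le1$ let
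\[
A^\eps_t(\varphi)=\int\varphi(z)\,M^\sigma_{\tau_\eps}(z)\,1_{\{\tau_\eps(z)\le t\}}\,dz .
\]
For $t=\infty$ the indicator is read as $1_{\{\tau_\eps<\infty\}}$. By optional stopping, $\bE A^\eps_\infty(\varphi)=\int\varphi M^\sigma_0\,dz$.

\subsection{Warmup: Real $\sigma$}\label{se:warmup}

Let $\sigma$ be real and $q=\kappa\sigma^2/8$. If $\kappa\le4$, then $A^{\delta/2}_\infty-A^\delta_\infty$ is the final value of the martingale $\int\varphi\,(M^\sigma_{t\wedge\tau_{\delta/2}}-M^\sigma_{t\wedge\tau_\delta})\,dz$. By \eqref{eq:coeff}, Lemma~\ref{le:bracket} and \eqref{eq:cond},
\[
\bE\abs{A^{\delta/2}_\infty-A^\delta_\infty}^2\lesssim\delta^{2(d-2-q)}\,\delta^2\,\bE\abs{K\cap\{\tau_\delta<\infty\}}\lesssim\delta^{d-2q-\eta}.
\]
So $A^\eps_\infty$ converges when $q<d/2$, that is, when $\abs\sigma<\sigma_*$. For $\kappa>4$ the same argument works after a truncation.

\begin{proof}[Proof of Theorem~\ref{thm:nonsimple}]
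The quantity in the theorem is $A^\eps_\infty(\varphi)$, and the assumption reads $q<\beta d/2$. Let $s=\delta^{d/2}$. On $\{\tau_\delta<\infty\}$ put $\rho=\tau_{\delta/2}\wedge\inf\{t\ge\tau_\delta:S_t\le s\}$. Almost surely $\rho<T_z$. Write
\[
A^{\delta/2}_\infty-A^\delta_\infty
=\int_{\{\tau_\delta<\infty\}}\varphi\,(M^\sigma_\rho-M^\sigma_{\tau_\delta})\,dz
+\int_{\{\tau_\delta<\infty\}}\varphi\,\big(M^\sigma_{\tau_{\delta/2}}1_{\{\tau_{\delta/2}<\infty\}}-M^\sigma_\rho\big)\,dz .
\]
On $[\tau_\delta,\rho)$ we have $S^{\beta-1}\le s^{\beta-1}$. As above, the first term is $O(s^{\beta-1}\delta^{d/2-q-\eta})$ in $L^2$.

The second integrand vanishes unless $S_\rho\le s$. In that case, since $G$ is a positive local martingale, its conditional absolute mean given $\cF_\rho$ is $O(\delta^{-q}G_\rho)=O(\delta^{d-2-q}s^\beta)$. By \eqref{eq:cond}, the second term is $O(s^\beta\delta^{-q-\eta})$ in $L^1$.

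Both bounds equal $\delta^{\beta d/2-q-\eta}$, which is summable over dyadic $\delta$. The claim on the support follows from \eqref{eq:koebe}, and the claim on the mean from $L^1$ convergence.
\end{proof}

\subsection{The main estimate}

From now on $\kappa\le4$. For $\sigma=\sigma_1+i\sigma_2$ let
\[
\psi(a)=\frac\kappa8\big(a\sigma_1^2+a(a-1)\sigma_2^2\big),\qquad\zeta(a)=d(a-1)-\psi(a).
\]
We claim that $\sigma\in\cD$ if and only if $\zeta(a)>0$ for some $a\in(1,2]$. Indeed, if $\abs{\sigma_2}\le\sigma_*/\sqrt2$, then $\zeta(a)/a$ is maximal at $a=2$, and $\zeta(2)=d-\kappa\abs\sigma^2/4$ is positive exactly when $\abs\sigma<\sigma_*$. If $\sigma_*/\sqrt2<\abs{\sigma_2}<\sqrt2\sigma_*$, then it is maximal at $a=\sqrt2\sigma_*/\abs{\sigma_2}$, where it is positive exactly when $\abs{\sigma_1}+\abs{\sigma_2}<\sqrt2\sigma_*$. For larger $\abs{\sigma_2}$ it is negative on $(1,2]$.

To compare $A^\eps$ with $X^\eps$, we freeze the winding at scale $\eps$ and measure length at a second scale $\delta\le2\eps$. Let
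\[
A^{\eps,\delta}_t(\varphi)=\int\varphi(z)\,N^\eps_{\tau_\delta}(z)\,1_{\{\tau_\delta(z)\le t\}}\,dz .
\]
Then $A^{\eps,\eps}=A^\eps$ and $A^{\eps,2\eps}=A^{2\eps}$. These processes are continuous in $t$, because the level sets of the nonconstant real analytic function $\Upsilon_t$ have zero area.

\begin{proposition}\label{pr:main}
Let $\sigma\in\bC$, $a\in(1,2]$ and $\delta\le2\eps$. Then
\[
\Big\|\sup_t\abs{A^{\eps,\delta/2}_t(\varphi)-A^{\eps,\delta}_t(\varphi)}\Big\|_a\lesssim\delta^{d(a-1)/a-\eta}\,\eps^{-\psi(a)/a}.
\]
\end{proposition}

\begin{proof}
Let $I_t(z)=1_{\{\tau_\delta(z)\le t<\tau_{\delta/2}(z)\}}$. By \eqref{eq:mart} and the stochastic Fubini theorem,
\begin{equation}\label{eq:split}
A^{\eps,\delta/2}_t-A^{\eps,\delta}_t=L_t-R_t,\qquad
L_t=\int_0^t\Big(\int\varphi I_u\frac{dN^\eps_u}{dB_u}\,dz\Big)dB_u,\qquad
R_t=\int\varphi I_tN^\eps_t\,dz .
\end{equation}

\textbf{Step 1. The weights.} Cover $K$ by $O(\delta^{-2})$ grid squares $Q$ with centres $z_Q$ and side $c\delta$, where $c$ is a small constant. Let
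\[ v_Q=\sup\big\{\abs{V_{t\wedge\tau_\eps(z)}(z)}:z\in Q,\ I_t(z)=1\big\},\qquad\sup\emptyset=0 . \]
If $I_t(z)=1$, then $\Upsilon_t(z)\in[\delta/2,\delta]$, and $\Upsilon_{t\wedge\tau_\eps}(z)\in[\eps,2\eps]$. By \eqref{eq:koebe}, at both of these times $\Upsilon$ changes by a factor at most $2$, and $\abs V$ by a bounded factor, when $z$ is replaced by $z_Q$.

Let $T$ be the first time at which $\Upsilon(z_Q)\in[\eps/2,4\eps]$ and $\abs{V(z_Q)}\ge c'u$. For a suitable constant $c'$, the event $\{v_Q\ge u\}$ thus implies $T<\infty$ and $\tau_{2\delta}(z_Q)<\infty$. For $b>0$ we have
\[ \abs{V}^b=\Upsilon^{-\kappa b(\sigma_1^2-\sigma_2^2)/8}e^{-b\sigma_2w}. \]
So \eqref{eq:tail} with $\lambda=-b\sigma_2$ gives $\bP(T<\infty)\lesssim u^{-b}\eps^{2-d-\psi(b)-\eta}$. Combining this with \eqref{eq:cond} at time $T$, we obtain
\[ \bP(v_Q\ge u)\lesssim u^{-b}\delta^{2-d-\eta}\eps^{-\psi(b)}. \]

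For $k\in\mathbf Z$, let $n_k$ be the number of squares with $2^k\le v_Q<2^{k+1}$, and let $E_k$ be their union. Then $\bE n_k\lesssim2^{-bk}\delta^{-d-\eta}\eps^{-\psi(b)}$. Let $a'$ be close to $a$. Take $b$ slightly larger than $a'$ for $k\ge0$, and slightly smaller than $a'$ for $k<0$. Since $\eps\ge\delta/2$, small errors in the exponent of $\eps$ can be absorbed in $\delta^{-\eta}$. We get
\begin{equation}\label{eq:levels}
\sum_k2^k(\bE n_k)^{1/a'}\lesssim\delta^{-d/a-\eta}\eps^{-\psi(a)/a},
\end{equation}
provided $\abs{a'-a}$ is small in terms of $\eta$.

\textbf{Step 2. The martingale.} By \eqref{eq:coeff} and $\beta\ge1$, the integrand of $L$ is bounded by a constant times $\delta^{d-2}\sum_k2^k\int_{E_k}I_tP_t\,dz$. The sets $E_k$ depend on the whole curve, but Lemma~\ref{le:bracket} is deterministic and applies to them. With the triangle inequality in $L^2(dt)$, it gives
\[
\langle L,\bar L\rangle_\infty^{1/2}\lesssim\delta^{d-2}\sum_k2^k\,\delta\,\abs{E_k}^{1/2}\lesssim\delta^d\sum_k2^kn_k^{1/2}\le\delta^d\sum_k2^kn_k^{1/a}.
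\]
The last step uses that $n_k$ is an integer and $a\le2$. The Burkholder--Davis--Gundy inequality and \eqref{eq:levels} give the required bound for $\sup_t\abs{L_t}$.

\textbf{Step 3. The remainder.} Since $S^\beta\le S$,
\[ \sup_t\abs{R_t}\lesssim\delta^d\Lambda_\delta\sum_k2^k1_{\{n_k\ge1\}}. \]
Take $a'$ slightly larger than $a$. H\"older's inequality and Lemma~\ref{le:visible} give
\[ \norm{\Lambda_\delta1_{\{n_k\ge1\}}}_a\lesssim\log(1/\delta)\,(\bE n_k)^{1/a'}. \]
We conclude again by \eqref{eq:levels}.
\end{proof}

\subsection{Convergence}\label{se:conv}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $\sigma\in\cD$, and choose $a\in(1,2]$ with $\zeta(a)>0$. Proposition~\ref{pr:main} with $\delta=2\eps$, and its sum over $\delta\le\eps$, give
\begin{equation}\label{eq:cauchy}
\Big\|\sup_t\abs{A^\eps_t-A^{2\eps}_t}\Big\|_a+\sup_{\delta\le\eps}\Big\|\sup_t\abs{A^{\eps,\delta}_t-A^\eps_t}\Big\|_a\lesssim\eps^{\zeta(a)/a-\eta}.
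\end{equation}
So $A^\eps(\varphi)$ converges uniformly in $t$, almost surely and in $L^a$, to a continuous process $X(\varphi)$.

Consider first $\sigma=0$ and $\varphi\ge0$. The process
\[ A^\delta_t(\varphi)+\int\varphi\,G_t1_{\{t<\tau_\delta\}}\,dz=\int\varphi\,G_{t\wedge\tau_\delta}\,dz \]
is a martingale. Letting $\delta\to0$ shows that $X_t(\varphi)+\int\varphi G_t\,dz$ is a martingale. By \eqref{eq:natural}, $X_t(\varphi)-\int_0^t\varphi(\gamma)\,d\mu$ is then a continuous martingale of finite variation, so it vanishes. By positivity and separability, almost surely
\begin{equation}\label{eq:weak}
\int f\,G_{\tau_\delta}1_{\{\tau_\delta\le t\}}\,dz\longrightarrow\int_0^tf(\gamma)\,d\mu
\end{equation}
uniformly in $t$, for all $f\in C_c(\bH)$ simultaneously.

Now let $\sigma$ be arbitrary and fix $\eps$. Since $\Upsilon_t(z)$ is jointly continuous and strictly decreasing in $t$, the set $\{\tau_\eps<\infty\}$ is open and $\tau_\eps$ is continuous on it. This set contains the compact set $\gamma\cap K$. By \eqref{eq:koebe}, the sets $K\cap\{\tau_\delta<\infty\}$ shrink to $\gamma\cap K$. We may therefore apply \eqref{eq:weak} to $\varphi V_{\tau_\eps}$, multiplied by a cutoff equal to $1$ near $\gamma\cap K$. This gives
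\begin{equation}\label{eq:AX}
A^{\eps,\delta}_t(\varphi)\longrightarrow X^\eps_t(\varphi)\qquad\text{as }\delta\to0,
\end{equation}
uniformly in $t$. By Proposition~\ref{pr:main}, the convergence also holds in $L^2$. For $\sigma\in\cD$, \eqref{eq:cauchy} and Fatou's lemma now show that
\begin{equation}\label{eq:rate}
\Big\|\sup_t\abs{X^\eps_t(\varphi)-X_t(\varphi)}\Big\|_a\lesssim\eps^{\zeta(a)/a-\eta}.
\end{equation}

The function $X^\eps_t(\varphi)$ is entire in $\sigma$. So the supremum of $\abs{X^\eps_t-X^{2\eps}_t}$ over a small disc in $\cD$ is bounded by a constant times its integral over the doubled disc. By \eqref{eq:rate}, the convergence is almost surely uniform in $t$ and locally uniform in $\sigma$.

Finally, $\gamma[s,t]$ is a compact subset of $\bH$ when $0<s\le t<\infty$. Apply the above to a sequence of functions $\varphi$ which equal $1$ on compact sets exhausting $\bH$.
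\end{proof}

\subsection{The case $\sigma=1$}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Let $\sigma=1$ and $\varphi\in C_c^\infty(\bH)$. By continuity in $t$ and exhaustion, it suffices to show for fixed $t$ that almost surely
\begin{equation}\label{eq:goal}
\int_0^t\varphi(\gamma)\,d\gamma=c_\kappa X_t(\varphi).
\end{equation}
Let $\Pi(\theta)=c_\kappa\int_0^\theta(\sin u)^{\beta-1}\,du$. The constant $c_\kappa$ is chosen so that $\Pi(\pi)=1$. By \eqref{eq:sde}, $\Pi_t(z)=\Pi(\theta_t(z))$ is a bounded martingale; it is Schramm's passage probability \cite{Sch}. We have
\[ d\Pi_t=\sqrt\kappa\,\pi_t\,dB,\qquad\pi_t=c_\kappa S_t^{\beta-1}P_t . \]
Since $2-d+\kappa/8=1$, we have $M^1=\Upsilon^{-1}S^\beta e^{iw}$. Write $dM^1=\sqrt\kappa\,m_t\,dB$. From $\theta_t=\Im\log Z_t$ we get $\dbar\theta_t=\frac i2\Upsilon_t^{-1}S_te^{iw_t}$, and hence
\begin{equation}\label{eq:dbar}
2i\,\dbar\Pi_t=-c_\kappa M^1_t,\qquad2i\,\dbar\pi_t=-c_\kappa m_t\qquad\text{in }H_t .
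\end{equation}
The second identity is the derivative of the first with respect to the value $\xi_t$, with $g_t$ held fixed. By Lemma~\ref{le:visible}, for every $K$ we have almost surely
\begin{equation}\label{eq:L1}
\int_K\abs{M^1_t}\,dz\lesssim1+\sum_\delta\delta\Lambda_\delta<\infty .
\end{equation}

\textbf{Step 1. Green's formula.} For $\vartheta\in(0,\pi)$ let $\ell_\vartheta=\{\theta_t=\vartheta\}$, oriented from $\gamma(t)$ to $\infty$. Its unit tangent is $e^{iw_t}$, and $\abs{\nabla\theta_t}=S_t/\Upsilon_t$. By the coarea formula and \eqref{eq:L1}, the curve $\ell_\vartheta$ has finite length near $\gamma(t)$ for almost every $\vartheta$, and
\[ \int_0^\pi\Pi'(\vartheta)\int_{\ell_\vartheta}\varphi\,d\zeta\,d\vartheta=c_\kappa\int\varphi M^1_t\,dz . \]
The region $\{\theta_t>\vartheta\}$ lies to the left of $\gamma[0,t]\cup\ell_\vartheta$. Cut it off by a large circular arc and apply \eqref{eq:green}:
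\[ \int_0^t\varphi(\gamma)\,d\gamma+\int_{\ell_\vartheta}\varphi\,d\zeta=2i\int_{\{\theta_t>\vartheta\}}\dbar\varphi\,dz . \]
Integrating against $\Pi'(\vartheta)\,d\vartheta$ gives
\begin{equation}\label{eq:step1}
\int_0^t\varphi(\gamma)\,d\gamma+c_\kappa\int\varphi M^1_t\,dz=\mathcal M_t:=2i\int\Pi_t\,\dbar\varphi\,dz .
\end{equation}

\textbf{Step 2. Comparison of martingales.} Let
\[
\mathcal M^\eps_t=c_\kappa\int\varphi M^1_{t\wedge\tau_\eps}\,dz=c_\kappa A^\eps_t(\varphi)+c_\kappa\int\varphi M^1_t1_{\{t<\tau_\eps\}}\,dz .
\]
By \eqref{eq:L1}, this converges to $c_\kappa X_t(\varphi)+c_\kappa\int\varphi M^1_t\,dz$. In view of \eqref{eq:step1}, the identity \eqref{eq:goal} follows once we show that $\mathcal M^\eps_t\to\mathcal M_t$ in $L^2$.

By \eqref{eq:dbar} we have $\mathcal M^\eps_0=\mathcal M_0$. The difference $\mathcal M-\mathcal M^\eps$ is the integral against $\sqrt\kappa\,dB$ of
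\[ \Delta_u=2i\int\pi_u\,\dbar\varphi\,dz-c_\kappa\int\varphi\,m_u1_{\{\Upsilon_u>\eps\}}\,dz . \]
Let $k_u=k(\Upsilon_u/\eps)$, where $k$ is smooth, with $k=0$ on $[0,1/2]$ and $k=1$ on $[1,\infty)$. Then $\varphi k_u$ has compact support in $H_u$. Integrating by parts with \eqref{eq:dbar}, we find
\[
\Delta_u=2i\int(1-k_u)\,\pi_u\,\dbar\varphi\,dz-2i\int\varphi\,\pi_u\,\dbar k_u\,dz+c_\kappa\int\varphi\,(k_u-1_{\{\Upsilon_u>\eps\}})\,m_u\,dz .
\]
We have $\abs{\pi_u}\lesssim P_u$ and $\abs{m_u}\lesssim P_u/\Upsilon_u$, and $\abs{\nabla k_u}\lesssim1/\eps$ by \eqref{eq:koebe}. So all three integrands are $O(P_u/\eps)$, and they vanish outside $K\cap\{\Upsilon_u\le\eps\}$. By Lemma~\ref{le:bracket} and \eqref{eq:cond},
\[ \bE\int_0^\infty\abs{\Delta_u}^2\,du\lesssim\bE\abs{K\cap\{\tau_\eps<\infty\}}\lesssim\eps^{2-d-\eta}\longrightarrow0 . \qedhere \]
\end{proof}

\section{Regularity of the curves}\label{se:reg}

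\subsection{Upper bounds}

Let $\sigma\in(-\sigma_*,\sigma_*)$ and $q=\kappa\sigma^2/8$, so that $q<d/2<1$.

\begin{lemma}\label{le:ball}
Let $\abs\varphi\le1$ be supported in a ball $D\subseteq K$ of radius $r$. Then for every $m<\infty$,
\[
\Big\|\sup_t\abs{X_t(\varphi)}\Big\|_m\lesssim r^{d-q}\log(1/r),\qquad
\bE\abs{X_\infty(\varphi)}^2\lesssim r^{2+d-2q}.
\]
\end{lemma}

\begin{proof}
Let $a_\delta=\abs{D\cap\{\tau_\delta<\infty\}}$ for $\delta\le r$. We integrate \eqref{eq:RZ} over $D^m$. The first point contributes $O(\delta^{2-d}r^2)$ and each further point $O(\delta^{2-d}r^d)$. So
\[ \bE a_\delta^m\lesssim r^{2-d}(\delta^{2-d}r^d)^m . \]
Write $X=A^r+\sum_{\delta\le r}(A^{\delta/2}-A^\delta)$. We have $\abs{A^r_t}\le r^{d-2-q}a_r$. Decompose each difference as $L-R$, as in \eqref{eq:split} with $\eps=\delta/2$. Now $\abs V\asymp\delta^{-q}$ deterministically on $\{I_t=1\}$, so
\[ \langle L,\bar L\rangle_\infty\lesssim\delta^{2d-2-2q}a_\delta,\qquad\sup_t\abs{R_t}\lesssim\delta^{d-q}\Lambda_\delta . \]
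Thus $\norm{\sup_t\abs{L_t}}_m\lesssim\delta^{d/2-q}r^{d/2}$ and $\norm{\sup_t\abs{R_t}}_m\lesssim\delta^{d-q}\log(1/\delta)$. Summing over $\delta$ gives the first claim. For the second, note that $R_t\to0$ as $t\to\infty$, and that $\norm{L_\infty}_2\lesssim\delta^{d/2-q}r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}(i)]
Fix $K$ and consider the event that $\gamma(J)\subseteq K$. For each small dyadic $r$, take a partition of unity $(\chi_{r,i})_i$ on $K$ with bounded overlap, consisting of $O(r^{-2})$ functions supported in balls $B(z_{r,i},r)$. By Lemma~\ref{le:ball} with large $m$ and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:union}
\max_i\sup_t\abs{X_t(\chi_{r,i})}\le Cr^{d-q-\eta}\qquad\text{for all }r,
\end{equation}
with a random constant $C$. Let $[s,t]\subseteq J$ and $r/2<\diam\gamma[s,t]\le r$. Then
\[ \gamma_\sigma(t)-\gamma_\sigma(s)=\sum_i\big(X_t(\chi_{r,i})-X_s(\chi_{r,i})\big), \]
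where only the boundedly many $\chi_{r,i}$ whose support meets $\gamma[s,t]$ contribute. Indeed, both facts hold for $X^\eps$. This proves the estimate for small diameters, and for large diameters it follows from continuity. The claim on $p$-variation follows from Section~\ref{se:young}.
\end{proof}

Fix $\varphi\in C_c^\infty(\bH)$. The bound \eqref{eq:union} also holds for the uniformly bounded test functions $r^{-1}(\varphi-\varphi(z_{r,i}))\chi_{r,i}$. So the same argument gives
\[
\abs{X_t(\varphi)-X_s(\varphi)-\varphi(\gamma(s))(\gamma_\sigma(t)-\gamma_\sigma(s))}\le C(\diam\gamma[s,t])^{1+d-q-\eta}.
\]
The exponent exceeds $d$, so these errors vanish when summed over finer and finer partitions. Hence, almost surely, for all $0<s<t$,
\begin{equation}\label{eq:isyoung}
X_t(\varphi)-X_s(\varphi)=\int_s^t\varphi(\gamma)\,d\gamma_\sigma .
\end{equation}

\subsection{Lower bounds}

Fix a disc $U$ with closure in $\bH$, and a smooth nonzero function $\varphi_0\colon\bC\to[0,1]$ supported in $B(0,c)$. Here $c$ is small in terms of $\kappa$ and $\sigma$. For small $r$, let $z_i$ run over the points of $r\mathbf Z^2$ with $B(z_i,r)\subseteq U$, and put $\varphi_{r,i}(z)=\varphi_0((z-z_i)/r)$. There are $\asymp r^{-2}$ of these functions, and their supports are disjoint.

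\begin{lemma}\label{le:lower}
For $\sigma=\sigma_1+i\sigma_2\in\bC$ and $\eps\le r/2$,
\[
\bE\abs{X^\eps_\infty(\varphi_{r,i})}\gtrsim r^{2-\kappa\sigma_1^2/8},\qquad
\bE\abs{X^\eps_\infty(\varphi_{r,i})}^2\gtrsim r^{2+d-\kappa\abs\sigma^2/4+\eta}.
\]
\end{lemma}

\begin{proof}
Let $T=\tau_r(z_i)$. By \eqref{eq:koebe}, on $\{T<\infty\}$ every $z$ in the support of $\varphi_{r,i}$ satisfies $\tau_\eps(z)>T$ and $\abs{M^\sigma_T(z)/M^\sigma_T(z_i)-1}\le1/2$. By optional stopping and \eqref{eq:AX}, on that event
\[
\big|\bE[X^\eps_\infty(\varphi_{r,i})\mid\cF_T]\big|=\Big|\int\varphi_{r,i}M^\sigma_T\,dz\Big|\gtrsim r^2\abs{M^\sigma_T(z_i)} .
\]
We now work at the point $z_i$. We have
\[
\abs{M^\sigma_T}=r^{-\kappa\sigma_1^2/8}M^{i\sigma_2}_T,\qquad
\abs{M^\sigma_T}^2=r^{d-2-\kappa\abs\sigma^2/4}\,S_T^\beta\,M^{2i\sigma_2}_T .
\]
For real $\lambda$, $\bE[M^{i\lambda}_T;T<\infty]=M^{i\lambda}_0\asymp1$. This gives the first claim. By \eqref{eq:mom}, applied with $\beta\eta/2$ in place of $\eta$,
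\[ \bE[M^{2i\sigma_2}_T;\ T<\infty,\ S_T\le r^\eta]\lesssim r^{\beta\eta/2}, \]
which tends to $0$. So $\bE[S_T^\beta M^{2i\sigma_2}_T;T<\infty]\gtrsim r^{\beta\eta}$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
If $\abs\sigma<\sigma_*$, then $\zeta(2)>0$, and the claim is \eqref{eq:rate}. Let $\abs\sigma>\sigma_*$. For each $\eps$, the map $\varphi\mapsto X^\eps_\infty(\varphi)$ is bounded from $C_0(U)$ to $L^2$, by Proposition~\ref{pr:main} and \eqref{eq:AX}. Take $r=2\eps$ and $\varphi=\sum_i\pm\varphi_{r,i}$, and average over independent signs. By Lemma~\ref{le:lower}, the squared operator norm is at least of order $r^{d-\kappa\abs\sigma^2/4+\eta}$, which tends to $\infty$. The uniform boundedness principle gives the required $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}(ii)]
Let $\Sigma_r=\sum_i\abs{X_\infty(\varphi_{r,i})}$. Letting $\eps\to0$ in Lemma~\ref{le:lower} gives $\bE\Sigma_r\gtrsim r^{-q}$. Let $n$ be the number of indices $i$ such that $\gamma$ meets the support of $\varphi_{r,i}$. By \eqref{eq:RZ}, $\bE n^2\lesssim r^{-2d}$. The inequalities of Cauchy--Schwarz and H\"older, and Lemma~\ref{le:ball}, give
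\[
\norm{\Sigma_r}_{4/3}\le\norm{n^{1/2}}_4\Big(\sum_i\bE\abs{X_\infty(\varphi_{r,i})}^2\Big)^{1/2}\lesssim r^{-d/2}\,r^{d/2-q}=r^{-q}.
\]
By the Paley--Zygmund inequality, $\bP(\Sigma_r\ge cr^{-q})\ge c$ for some $c>0$ and all small $r$. Hence $\limsup_{r\to0}r^q\Sigma_r>0$ with positive probability.

Let $J\subset(0,\infty)$ be a random compact interval containing all visits of $\gamma$ to $U$. Suppose that $\gamma_\sigma$ has finite $p$-variation on $J$, where $1\le p<d/(d-q)$. Then $p<2$ and $d(1-1/p)<q$. Choose $p'\in(d,2)$ with $p'(1-1/p)<q$. Split $J$ into $O(r^{-p'})$ intervals $I$ with $\norm\gamma_{p'\text{-var};I}\le r$. On each of them, boundedly many of the functions $\varphi_{r,i}\circ\gamma$ are nonzero, and these have $p'$-variation norm $O(1)$. By \eqref{eq:isyoung}, \eqref{eq:young} and H\"older's inequality,
\[
\Sigma_r\lesssim\sum_I\norm{\gamma_\sigma}_{p\text{-var};I}=O\big(r^{-p'(1-1/p)}\big)=o(r^{-q}).
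\]
So with positive probability, $\gamma_\sigma$ has infinite $p$-variation on some compact subinterval of $(0,\infty)$.

Let $E_T\in\cF_T$ be the event that this happens within $(0,T)$. The scaling $\gamma\mapsto2\gamma(\cdot/4)$ preserves the law of $\gamma$ and multiplies the increments of $\gamma_\sigma$ by a constant. Thus $\bP(E_T)=\bP(E_{4T})$ for all $T$, and so $\bP(E_T)=\bP(E_\infty)>0$. By Blumenthal's zero-one law, $\bigcap_{T>0}E_T$ has probability one.
\end{proof}

\end{document}
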